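\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cl}{\mathcal L}
\newcommand{\cs}{\mathcal S}
\newcommand{\cj}{\mathcal J}
\newcommand{\cm}{\mathcal M}
\newcommand{\ce}{\mathcal E}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\bs}{\overline s}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Optimizing the fractional order in a nonlocal evolution equation:\\
sharp regularity and the set of optimal orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the problem, posed by Sprekels and Valdinoci, of choosing the order $s$ in the equation $\partial_ty+\cl^sy=f$ so as to minimize a cost of tracking type. The state was known to be twice differentiable in $s$. We show that it is of Gevrey class two, and we find the exact asymptotics of the best constant in the bound for its $k$th derivative.

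We then determine which sets occur as the set of optimal orders when the target varies. Let the penalty be analytic, the initial datum be square integrable, and the forcing be of some Gevrey class in time. Trivial data aside, there are only two possibilities. If an explicit log-log integral of the spectral tail of the data diverges, then the state is quasi-analytic in $s$, local optimality has a necessary and sufficient criterion, and the optimal sets are exactly the nonempty finite sets. If the integral converges, then the optimal sets are exactly the nonempty compact sets. For forcings that are rough in time we prove a sufficient condition for finiteness and show that the dichotomy fails.
\end{abstract}

\section{Introduction}

Fix a domain $\Omega\subset\R^d$ and a time $T>0$, and put $Q:=\Omega\times(0,T)$. Let $\cl$ be a nonnegative operator with an orthonormal basis of eigenfunctions in $L^2(\Omega)$, and let $0<L\le+\infty$. This paper is about the following identification problem, introduced by Sprekels and Valdinoci \cite{SV}.

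\medskip\noindent
{\bf (IP)} Among all $s\in(0,L)$, find those for which
\begin{equation}\label{cost}
\cj(s):=\frac12\int_0^T\!\!\int_\Omega|y(s)-y_Q|^2\,dx\,dt+\vp(s)
\end{equation}
is smallest, where $y=y(s)$ solves
\begin{equation}\label{state}
\partial_ty+\cl^sy=f\quad\text{in }Q,\qquad y(\cdot,0)=y_0\quad\text{in }\Omega.
\end{equation}

\noindent
The target $y_Q$ lies in $L^2(Q)$. The penalty $\vp\in C^2(0,L)$ is nonnegative and tends to $+\infty$ at both ends of $(0,L)$. The model penalties of \cite{SV}, namely $1/(s(L-s))$ for finite $L$ and $e^s/s$ for $L=+\infty$, are real analytic and strictly convex. We write $\cm(y_Q)$ for the set of solutions of {\bf (IP)}.

The central result of \cite{SV} is that the control-to-state mapping $\cs:s\mapsto y(s)$ is twice differentiable with values in $L^2(Q)$, with $\|\partial_s^ky(s)\|_{L^2(Q)}\le Cs^{-k}$ for $k=1,2$. It is remarked there that higher derivatives can be treated similarly. Optimality conditions of first and second order follow, and existence is proved for regular initial data. Geldhauser and Valdinoci \cite{GV} extended this to stochastic equations. For the stationary problem, Antil, Ot\'arola and Salgado \cite{AOS} estimated three derivatives and proved local uniqueness for small data. The dependence on $s$ in stationary problems of integral type is studied in \cite{BG,JSW}. For other problems of tracking type, Pighin \cite{Pi} and Christof and Hafemeyer \cite{CH} showed that some targets admit more than one minimizer. As far as we know, neither the exact regularity of $\cs$ nor the structure of $\cm(y_Q)$ has been determined.

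The difficulty is that $\cs$ need not be analytic. In the stationary problem the multipliers $\lambda^{-s}$, $\lambda\ge1$, are uniformly bounded in a half-plane. Here the multiplier is $e^{-t\lambda^s}$, and it is bounded only in a strip of width about $1/\ln\lambda$ around the real axis. The regularity of $\cs$ thus depends on how the decay of the data compares with the shrinking of these strips.

Our first result, Theorem \ref{T:gevrey}, is the estimate
\[
\|\partial_s^ky(s)\|_{L^2(Q)}\le C_T\,k^{-1/4}\,\frac{(2k)!}{(\pi s)^k}\,
\big(\|y_0\|_{L^2(\Omega)}+\|f\|_{L^1(0,T;L^2(\Omega))}\big)\qquad(k\ge1,\ s>0).
\]
For the Dirichlet Laplacian in a bounded domain, the best constant in place of $C_T$ tends to $\pi^{-3/4}$ as $k\to\infty$.

Our main result, Theorem \ref{T:main}, classifies the sets $\cm(y_Q)$. To describe it, take $f=0$ and $\vp$ real analytic, suppose that $\cs$ is not constant, and let $\rho(\lambda)$ be the norm of $\cl^{-1}\mathbf 1_{[\lambda,\infty)}(\cl)y_0$ in $L^2(\Omega)$. If
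\[
\int^{\infty}\frac{\ln\ln(1/\rho(\lambda))}{\lambda\,(\ln\lambda)^2}\,d\lambda=+\infty,
\]
then the sets $\cm(y_Q)$ are exactly the nonempty finite subsets of $(0,L)$. Otherwise they are exactly the nonempty compact subsets. The criterion applies to each individual datum, and only the target is varied. For instance, take the Dirichlet Laplacian on $(0,\pi)$, $y_0(x)=x(\pi-x)$, and a model penalty. Then every Cantor set in $(0,L)$ is the set of optimal orders for some target. The classification extends to all forcings of Gevrey class in time, and Example \ref{E:rough} shows that it does not extend to all forcings.

The link between log-log integrals, holomorphic approximation in thin strips and quasi-analyticity is classical; it is due to Levinson \cite{Le}, Beurling \cite{Be} and Dyn'kin \cite{Dy}, and our proof of finiteness follows this line of thought. The main new step is a converse, Lemma \ref{L:real}. It says that when the integral converges, every test function of a suitable non-quasi-analytic class can be written on an interval as $s\mapsto\int_Qy(s)\,q$.

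Section 2 contains the setting and the regularity theorems for $\cs$. In Section 3 we deduce necessary and sufficient optimality conditions and give examples. Section 4 treats existence and the classification.

\section{Functional analytic setting and regularity of the solution operator}

Let $\{e_j\}_{j\in\N}$ be an orthonormal basis of the real space $L^2(\Omega)$, with $\cl e_j=\lambda_je_j$ and $\lambda_j\ge0$. No ordering or growth of the $\lambda_j$ is assumed. We set $\cl^se_j:=\lambda_j^se_j$, with $0^s:=0$. The scalar product and norm of $L^2(Q)$ are $(\cdot,\cdot)_Q$ and $\|\cdot\|_Q$. For an interval $I$, we write $I^\delta$ for its open $\delta$-neighborhood in $\mathbb C$. Throughout, we assume that
\[
D:=\|y_0\|_{L^2(\Omega)}+\|f\|_{L^1(0,T;L^2(\Omega))}<+\infty .
\]
Let $y_{0,j}$ and $f_j(t)$ be the Fourier coefficients of the data. For $z\in\mathbb C$, put
\[
a_j:=|y_{0,j}|+\int_0^T|f_j|\,dt,\qquad
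Y_j(t,z):=y_{0,j}\,e^{-tz}+\int_0^tf_j(\tau)\,e^{-(t-\tau)z}\,d\tau .
\]
Minkowski's inequality gives $\|a\|_{\ell^2}\le D$. For $0\le t\le T$,
\begin{equation}\label{Ybound}
|Y_j(t,z)|\le a_j\ \text{ if }\Re z\ge0,\qquad |Y_j(t,z)|\le a_j\,e^{T|z|}\ \text{ for all }z.
\end{equation}
We understand \eqref{state} coefficient by coefficient. Its unique solution is then
\begin{equation}\label{series}
y(s)=\sum_{j}Y_j(\cdot,\lambda_j^s)\,e_j\in L^2(Q),
\end{equation}
and this formula makes sense for every real $s$. It is the solution constructed in \cite{SV} under the stronger hypothesis $\sum_j\sup_t|f_j(t)|^2<+\infty$.

We begin with a lemma on the exponential function.

\begin{lemma}\label{L:exp}
Let $\psi_k(x):=(x\frac d{dx})^ke^{-x}$ for $x>0$. Then $|\psi_k(x)|\le k!\,e^{-x/6}$, and
\[
\int_0^\infty\psi_k^2\,dx\sim\frac{2\,(2k)!}{\pi^{2k+1}}\qquad\text{as }k\to\infty .
\]
\end{lemma}

\begin{proof}
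We have $\psi_k(x)=\partial_w^k\exp(-xe^w)|_{w=0}$, and $\Re e^w\ge e^{-1}\cos1>1/6$ for $|w|\le1$. Cauchy's estimate gives the first claim.

The Mellin transform of $\psi_k$ is $(-w)^k\Gamma(w)$, and $|\Gamma(\frac12+i\xi)|^2=\pi/\cosh(\pi\xi)$. By Plancherel's theorem,
\[
\int_0^\infty\psi_k^2\,dx=\int_0^\infty\frac{(\frac14+\xi^2)^k}{\cosh(\pi\xi)}\,d\xi .
\]
For $\xi\ge k^{3/4}$ the integrand is $(1+o(1))\,2\xi^{2k}e^{-\pi\xi}$, uniformly. For either function, the integral over $(0,k^{3/4})$ is $O((1+k^{3/2})^k)=o((2k)!\,\pi^{-2k})$. The second claim follows.
\end{proof}

\begin{theorem}\label{T:gevrey}
The mapping $\cs:(0,+\infty)\to L^2(Q)$ is of class $C^\infty$, and \eqref{series} may be differentiated term by term. For $k\ge1$, let $\widehat C_k(s)$ be the least constant such that $\|\partial_s^ky(s)\|_Q\le\widehat C_k(s)\,D$ for all data, and put
\[
\gamma_k:=\pi^{-3/4}\,k^{-1/4}\,\frac{(2k)!}{\pi^k}.
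\]
{\bf (i)} We have $\widehat C_k(s)\le C_T\,\gamma_k\,s^{-k}$ for all $k\ge1$ and $s>0$, where $C_T$ depends only on $T$.

\smallskip\noindent
{\bf (ii)} If $\lambda_j\nearrow+\infty$ and $\limsup_j\lambda_{j+1}/\lambda_j<+\infty$, then $\widehat C_k(s)\sim\gamma_k\,s^{-k}$ as $k\to\infty$, for every $s>0$.
\end{theorem}

\begin{remark}
By Weyl's law, (ii) applies to the Dirichlet and Neumann Laplacians in smooth bounded domains.
\end{remark}

\begin{proof}
Young's inequality gives
\begin{equation}\label{young}
\|\partial_s^kY_j(\cdot,\lambda_j^s)\|_{L^2(0,T)}\le a_j\,\|\partial_s^ke^{-t\lambda_j^s}\|_{L^2(0,T)},
\end{equation}
with equality if $f=0$. If $\lambda\le1$, then $e^{-t\lambda^s}$ is holomorphic and bounded by $e^T$ in $\{\Re s>0\}$. The last norm is then at most $\sqrt T\,e^T\,k!\,s^{-k}$, and $k!=o(\gamma_k)$. If $\lambda=e^r>1$, then $\partial_s^ke^{-t\lambda^s}=r^k\psi_k(t\lambda^s)$, so that
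\begin{equation}\label{exact}
\|\partial_s^ke^{-t\lambda^s}\|_{L^2(0,T)}^2=r^{2k}e^{-sr}\int_0^{T\lambda^s}\psi_k^2\,dx
\le s^{-2k}\Big(\frac{2k}e\Big)^{2k}\int_0^\infty\psi_k^2\,dx .
\end{equation}
By Lemma \ref{L:exp} and Stirling's formula, the factor multiplying $s^{-2k}$ is asymptotic to $\gamma_k^2$. Since $a\in\ell^2$, all the differentiated series converge locally uniformly in $s$. Hence $\cs$ is smooth, $\widehat C_k(s)$ is the supremum over $j$ of the last norm in \eqref{young}, and (i) holds. The upper bound in (ii) also follows.

For the lower bound, choose $j=j(k)$ with $r=\ln\lambda_j=2k/s+O(1)$. Then $r^{2k}e^{-sr}\sim(2k/(es))^{2k}$ and $T\lambda_j^s\ge ce^{2k}$. By Lemma \ref{L:exp}, $\int_{T\lambda_j^s}^\infty\psi_k^2\le3\,k!^2\exp(-ce^{2k}/3)\to0$. So the two sides of \eqref{exact} are asymptotically equal.
\end{proof}

We now introduce the condition that leads to more regularity. For a nonnegative sequence $c\in\ell^2$ and $\lambda\ge1$, let
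\[
\rho_c(\lambda):=\Big(\sum_{\lambda_j\ge\lambda}\lambda_j^{-2}c_j^2\Big)^{1/2}\le\frac{\|c\|_{\ell^2}}\lambda .
\]
We say that $c$ satisfies the \emph{log-log condition} if
\begin{equation}\tag{LL}\label{LL}
\int^\infty\frac{\ln\ln(1/\rho_c(\lambda))}{\lambda\,(\ln\lambda)^2}\,d\lambda=+\infty,
\end{equation}
where the integrand is $+\infty$ if $\rho_c(\lambda)=0$. For integers $n\ge0$, put
\[
\Lambda_n:=\exp(2^n),\qquad \omega_n(c):=\ln\frac{1+\|c\|_{\ell^2}}{\rho_c(\Lambda_n)}\in[2^n,+\infty].
\]
Since $\rho_c$ is monotone, \eqref{LL} is equivalent to $\sum_n2^{-n}\ln\omega_n(c)=+\infty$. By H\"older's inequality,
\begin{equation}\label{holder}
\sum_{\lambda_j\ge\Lambda_n}\lambda_j^{-\alpha}c_j^2\le(1+\|c\|_{\ell^2})^2\,e^{-\alpha\,\omega_n(c)}\qquad(0<\alpha\le1).
\end{equation}
With a nondecreasing unbounded sequence of real numbers $w_n\ge1$ we associate
\begin{equation}\label{mk}
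m_k:=\min\{2^n:\ n\ge0,\ w_n\ge k\}\qquad(k\ge0).
\end{equation}
Then $\sum_{k\ge1}\frac1{km_k}=\sum_n2^{-n-1}\sum_{1\le k\le w_n}\frac1k$, and therefore
\begin{equation}\label{equiv}
\sum_{k\ge1}\frac1{k\,m_k}=+\infty\quad\Longleftrightarrow\quad\sum_n2^{-n}\ln w_n=+\infty .
\end{equation}

Sharper statements hold when the forcing is of Gevrey class in time, that is, when for some $C,p_0\ge1$
\begin{equation}\tag{G}\label{G}
f\in C^\infty([0,T];L^2(\Omega)),\qquad\|\partial_t^kf(t)\|_{L^2(\Omega)}\le C^{k+1}k!^{p_0}\quad\text{for all }k,t .
\end{equation}
This includes every $f$ that does not depend on $t$, and it asks for no regularity in space. Under \eqref{G}, we measure the data at the initial time by
\[
v_{j,0}:=y_{0,j},\qquad v_{j,k}:=f_j^{(k-1)}(0)\quad(k\ge1),\qquad b_j:=\max_{k\ge0}e^{-k^2}|v_{j,k}| .
\]
If $f=0$, then $a_j=b_j=|y_{0,j}|$. Let $p:=p_0+1$, and let $g_j$ be a large fixed multiple of $a_j+\sum_kk!^{-p}\max_t|f_j^{(k)}|$. Since $\max_t|f_j^{(k)}|\le|f_j^{(k)}(0)|+\int_0^T|f_j^{(k+1)}|$, Minkowski's inequality shows that
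\begin{equation}\label{gj}
g\in\ell^2,\qquad a_j,\ b_j\le g_j,\qquad|v_{j,k}|,\ |f_j^{(k)}(t)|\le g_j\,k!^p .
\end{equation}
For $z\ne0$ and $N\ge1$, integrating by parts $N$ times gives
\begin{equation}\label{expY}
Y_j(t,z)=U_j(t,z)+e^{-tz}P_j(-1/z)+R_j(t,z),
\end{equation}
where
\begin{gather*}
U_j(t,z):=\sum_{k=0}^{N-1}\frac{(-1)^kf_j^{(k)}(t)}{z^{k+1}},\qquad P_j(w):=\sum_{k=0}^Nv_{j,k}w^k,\\
R_j(t,z):=(-z)^{-N}\int_0^tf_j^{(N)}(\tau)\,e^{-(t-\tau)z}\,d\tau .
\end{gather*}
In particular, $V_j(\mu):=y_{0,j}+\int_0^Te^{t\mu}f_j(t)\,dt=e^{T\mu}Y_j(T,\mu)$ satisfies
\begin{equation}\label{expV}
V_j(\mu)=P_j(-1/\mu)+e^{T\mu}U_j(T,\mu)+(-\mu)^{-N}\int_0^Te^{t\mu}f_j^{(N)}(t)\,dt .
\end{equation}

\begin{lemma}\label{L:expansion}
Assume \eqref{G}, let $0<\alpha\le1$, and put $\ve:=\alpha/(2p)$. If $\lambda_j\ge e^{2/\alpha}$, $N=\lfloor\lambda_j^\ve\rfloor$ and $|z|\ge\lambda_j^\alpha$, then $N!^p|z|^{-N}\le e^{-N}$ and
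\[
|U_j(t,z)|\le g_j,\qquad|P_j(\pm1/z)|\le\sum_{k\ge0}\min\{e^{k^2}b_j,\,e^{-k}g_j\}\le2g_j .
\]
If also $\Re z\ge0$, then $|R_j(t,z)|\le eT\,g_j\exp(-\lambda_j^\ve)$.
\end{lemma}

\begin{proof}
We have $|z|\ge e^2$, and $k!^p|z|^{-k}\le(N^p/|z|)^k\le\lambda_j^{-\alpha k/2}\le e^{-k}$ for $k\le N$. Now use \eqref{gj} and the definition of $b_j$.
\end{proof}

We can now prove quasi-analyticity. The hypothesis is
\begin{equation}\tag{H}\label{H}
\text{$a$ satisfies \eqref{LL},\quad or\quad\eqref{G} holds and $b$ satisfies \eqref{LL}.}
\end{equation}

\begin{theorem}\label{T:qa}
Assume \eqref{H}, and let $I\subset(0,+\infty)$ be a compact interval. Then there are a constant $C$ and a nondecreasing sequence $m_k\ge1$ with $\sum_{k\ge1}1/(km_k)=+\infty$ such that
\[
\|\partial_s^ky(s)\|_Q\le C^{k+1}\,k!\,m_k^k\qquad\text{for all }s\in I,\ k\ge0 .
\]
\end{theorem}

\begin{proof}
Choose $0<\alpha\le1$ with $I\subset[2\alpha,+\infty)$, and $n_0$ with $2^{n_0}\ge2/\alpha$. If $n\ge n_0$, $\Lambda_n\le\lambda_j<\Lambda_{n+1}$ and $s\in I^{2^{-n-2}}$, then $z=\lambda_j^s$ satisfies $|z|\ge\lambda_j^\alpha$ and $|\arg z|\le\frac12$. Hence
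\begin{equation}\label{layer}
\|e^{-tz}\|_{L^2(0,T)}\le(2\Re z)^{-1/2}\le\lambda_j^{-\alpha/2}.
\end{equation}
We split $y=F_*+\sum_{n\ge n_0}F_n$, where $F_*$ is holomorphic and bounded in $I^\alpha$, and $F_n$ is holomorphic in $I^{2^{-n-2}}$, with values in the complexification of $L^2(Q)$.

In the first case of \eqref{H}, let $\omega_n:=\omega_n(a)$ and $\ve:=1$. Let $F_n$ be the part of \eqref{series} with $\Lambda_n\le\lambda_j<\Lambda_{n+1}$. The rest $F_*$ is holomorphic and bounded by \eqref{Ybound}. Young's inequality, \eqref{layer} and \eqref{holder} give $\|F_n\|_Q\le Ce^{-\alpha\omega_n/2}$.

In the second case, let $\omega_n:=\omega_n(b)$, and take $\ve$ and $N$ from Lemma \ref{L:expansion}. We use the same splitting, but move the terms $U_j(\cdot,\lambda_j^s)e_j$ from the $F_n$ to $F_*$. By that lemma, $F_*$ is still holomorphic and bounded in $I^\alpha$. The lemma, \eqref{layer}, \eqref{holder} and Minkowski's inequality give
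\[
\|F_n\|_Q\le C\sum_{k\ge0}\min\{e^{k^2-\alpha\omega_n/2},\,e^{-k}\}+C\exp(-\Lambda_n^\ve).
\]
Splitting the sum at $k=\omega_n^{1/3}$, we bound it by $C\exp(-\omega_n^{1/3})$.

In both cases, then, $\|F_n\|_Q\le C\exp(-w_n^2)$ with $w_n:=\min\{\omega_n^{1/6},\Lambda_n^{\ve/2}\}\ge c\,2^{n/6}$. Moreover,
\[
\sum_n2^{-n}\ln w_n=\sum_n\min\Big\{\frac{2^{-n}\ln\omega_n}6,\ \frac\ve2\Big\}=+\infty .
\]
Define $m_k$ by \eqref{mk}, so that $\sum1/(km_k)=+\infty$ by \eqref{equiv}. For $s\in I$ and $k\ge1$, Cauchy's estimate yields
\[
\|\partial_s^ky(s)\|_Q\le C\,k!\,\Big(\alpha^{-k}+\sum_n2^{(n+2)k}e^{-w_n^2}\Big).
\]
The terms with $2^n<m_k$ sum to at most $C(4m_k)^k$. For the others $w_n\ge k$, so they sum to at most $\big(\sum_n2^{n+2}e^{-w_n}\big)^k\le C^k$.
\end{proof}

\section{Optimality conditions of arbitrary order}

Let $\vp$ be real analytic. By Theorem \ref{T:gevrey}, $\cj$ is smooth, and for $k\ge1$
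\begin{equation}\label{Jk}
\cj^{(k)}(s)=\big(y(s)-y_Q,\partial_s^ky(s)\big)_Q+\frac12\sum_{i=1}^{k-1}\binom ki\big(\partial_s^iy(s),\partial_s^{k-i}y(s)\big)_Q+\vp^{(k)}(s).
\end{equation}
The conditions of \cite{SV} concern $k=1,2$ and leave degenerate critical points undecided. Under \eqref{H}, the numbers \eqref{Jk} decide every point.

\begin{theorem}\label{T:opt}
Assume \eqref{H}, let $\vp$ be real analytic, and let $y_Q\in L^2(Q)$. Then for every $\bs\in(0,L)$ there is a least $k\ge1$ with $\cj^{(k)}(\bs)\ne0$. Moreover:

\smallskip\noindent
{\bf (i)} $\bs$ is a local minimizer if and only if $k$ is even and $\cj^{(k)}(\bs)>0$. In that case $\cj(s)\ge\cj(\bs)+c\,|s-\bs|^k$ near $\bs$, for some $c>0$.

\smallskip\noindent
{\bf (ii)} Each compact subset of $(0,L)$ contains only finitely many critical points of $\cj$.
\end{theorem}

\begin{proof}
We use the Denjoy--Carleman theorem \cite[Theorem 1.3.8]{Ho}: if $L_k>0$ is increasing and $\sum1/L_k=+\infty$, then a smooth function $u$ on an interval with $|u^{(k)}|\le C^{k+1}L_k^k$ for $k\ge1$ vanishes identically as soon as it vanishes to infinite order at one point.

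By \eqref{Jk}, Theorem \ref{T:qa} and the monotonicity of $m_k$, the function $\cj-\cj(\bs)$ satisfies these bounds with $L_k=km_k$ on any compact interval in $(0,L)$. If all its derivatives vanished at $\bs$, then $\cj$ would be constant. This is impossible, because $\cj\ge\vp$ is unbounded. Taylor's formula now gives (i) and shows that the zeros of $\cj'$ are isolated, which is (ii).
\end{proof}

In the two examples below, $\cl$ is the Dirichlet Laplacian on $(0,\pi)$, so that $\lambda_j=j^2$, and $f=0$.

\begin{example}
Let $y_0(x)=x(\pi-x)$. Then $y_{0,j}=cj^{-3}$ for odd $j$, so $\rho_b(\lambda)\ge c'\lambda^{-5/2}$ and \eqref{LL} fails. Taking $j(k)$ odd in the proof of Theorem \ref{T:gevrey}(ii), we get
\[
\|\partial_s^ky(s)\|_Q\ge c(s)\,e^{-3k/s}\,\gamma_k\,s^{-k}\qquad\text{for large }k .
\]
Thus, even for this polynomial datum, $\cs$ is nowhere of a Gevrey class smaller than two.
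\end{example}

\begin{example}
If $|y_{0,j}|\le C\exp(-j^\delta)$ for some $\delta>0$, then \eqref{LL} holds. The threshold lies at a slower decay. Let $\theta>0$ and
\[
y_{0,j}=\exp\Big(-\exp\frac{\ln j}{(\ln\ln j)^\theta}\Big)\qquad\text{for large }j .
\]
Then $y_0\in C^\infty([0,\pi])$, and $\ln\ln(1/\rho_b(\lambda))$ is comparable to $\ln\lambda/(\ln\ln\lambda)^\theta$. So \eqref{LL} holds if and only if $\theta\le1$.

For these data $\cs$ is nowhere analytic. Indeed, a bounded holomorphic extension near $\bs$ would still have the coefficients $y_{0,j}e^{-t\lambda_j^s}$. Evaluating at $s=\bs+i\pi/\ln\lambda_j$ would give $|y_{0,j}|\le C\exp(-Tj^{2\bs}/2)$ for large $j$, which is false.
\end{example}

\section{The set of optimal orders and a realization lemma}

If $a_j=0$ whenever $\lambda_j\notin\{0,1\}$, then the state does not depend on $s$. We exclude this trivial case.

\begin{theorem}\label{T:main}
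Suppose that $a_j>0$ for some $j$ with $\lambda_j\notin\{0,1\}$.

\smallskip\noindent
{\bf (i)} For every $y_Q\in L^2(Q)$, the set $\cm(y_Q)$ is nonempty and compact. Every nonempty finite subset of $(0,L)$ equals $\cm(y_Q)$ for some $y_Q$.

\smallskip\noindent
{\bf (ii)} If $\vp$ is real analytic and \eqref{H} holds, then $\cm(y_Q)$ is finite for every $y_Q$.

\smallskip\noindent
{\bf (iii)} If $\vp$ is real analytic, \eqref{G} holds, and $b$ violates \eqref{LL}, then every nonempty compact subset of $(0,L)$ equals $\cm(y_Q)$ for some $y_Q$.

\smallskip\noindent
In particular, for real analytic $\vp$ and under \eqref{G}, the sets $\cm(y_Q)$ are exactly the nonempty finite subsets of $(0,L)$ if $b$ satisfies \eqref{LL}, and exactly the nonempty compact subsets otherwise.
\end{theorem}

Part (iii) needs three lemmas. In all of them we assume that \eqref{G} holds and that $b$ violates \eqref{LL}. With $\omega_n:=\omega_n(b)$, we then have $\sum2^{-n}\ln\omega_n<+\infty$, and in particular
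\begin{equation}\label{small}
\ln\omega_n=o(2^n),\qquad\text{that is,}\qquad\omega_n=\Lambda_n^{o(1)} .
\end{equation}
From now on, $m_k$ is given by \eqref{mk} with the strictly increasing integers $w_n:=\lceil\omega_n^3\rceil+n$. Thus $m_k=2^{n+1}$ for $w_n<k\le w_{n+1}$. For $k\ge1$ we have $m_{k+1}\le2m_k$ and $m_k\le2k$, and $\sum1/(km_k)<+\infty$ by \eqref{equiv}. For smooth $F$ on an interval $I$, put
\[
M_k:=k!\,\Big(\frac{m_k}{200}\Big)^k,\qquad|F|_I:=\sum_{k\ge0}\frac{\sup_I|F^{(k)}|}{M_k}.
\]
Since $\binom kiM_iM_{k-i}\le M_k$, we have $|FG|_I\le|F|_I|G|_I$. Let $X(I)$ be the space of real $F\in C^\infty(\R)$ with support in $I$ and $|F|_I<+\infty$.

\begin{lemma}\label{L:class}
Let $I\subset(0,+\infty)$ be a compact interval.

\smallskip\noindent
{\bf (i)} For every $\kappa>0$ there is $C_\kappa$ such that $|G|_I\le C_\kappa\exp(e^{\kappa r})\sup|G|$ whenever $r\ge1$ and $G$ is holomorphic in $I^{1/r}$.

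\smallskip\noindent
{\bf (ii)} For every nonempty compact set $K$ in the interior of $I$, there is $\chi\in X(I)$ with $0\le\chi\le1$ and $\{\chi=1\}=K$.

\smallskip\noindent
{\bf (iii)} The function $W(s):=\|y(s)\|_Q^2$ satisfies $|W|_I<+\infty$.
\end{lemma}

\begin{proof}
(i) By Cauchy's estimate, $|G|_I\le\sup|G|\sum_k(200r/m_k)^k$. Let $n$ be least with $2^n\ge200r$. For $k>w_n$ we have $m_k\ge400r$, so the sum is at most $2+w_n(200r)^{w_n}$. By \eqref{small}, $\ln w_n=o(r)$ as $r\to\infty$, and the claim follows.

(ii) We use \cite[Theorem 1.3.5]{Ho}: if $d_0\ge d_1\ge\dots>0$ is summable, then there is a smooth $u\ge0$ with integral one and support in $[0,\sum d_k]$, such that $|u^{(k)}|\le2^k/(d_0\cdots d_k)$. Take $d_0=\delta$ and $d_k=\min\{\delta,800/(km_k)\}$. Then $|u^{(k)}|\le C_\delta2^{-k}M_k$, so $|u|_\R<+\infty$, and the support shrinks to a point as $\delta\to0$.

Convolving such a $u$ with the indicator of an interval, we get $\chi_0\in X(I)$ with $0\le\chi_0\le1$ and $\chi_0=1$ on $K$. Next, choose translates $u_1,u_2,\dots$ of such functions which vanish on $K$ and whose positivity sets cover $\R\setminus K$. Then $\chi:=\chi_0\,\big(1-\sum_{i\ge1}2^{-i}u_i/|u_i|_\R\big)$ is as required.

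(iii) Choose $0<\alpha\le1$ with $I\subset[2\alpha,+\infty)$. We have $W(s)=\sum_jW_j(\lambda_j^s)$, where $W_j(z):=\int_0^TY_j(t,z)^2\,dt$. It suffices to bound the norm $|\cdot|_I$ of the $j$th term by $Cg_j^2$. For $\lambda_j<e^{2/\alpha}$ this follows from \eqref{Ybound} and (i).

For the other $j$, take $\ve$ and $N$ from Lemma \ref{L:expansion}. Multiplying $\partial_tY_j+zY_j=f_j$ by $Y_j$ gives
\[
zW_j(z)=\tfrac12y_{0,j}^2-\tfrac12Y_j(T,z)^2+\int_0^Tf_jY_j\,dt .
\]
We insert \eqref{expY} and apply \eqref{expV} to $\int_0^Te^{-tz}f_j\,dt=V_j(-z)-y_{0,j}$. By Lemma \ref{L:expansion}, we find that
\[
|W_j(z)-W_j^*(z)|\le Cg_j^2\exp(-\lambda_j^\ve)\qquad\text{for }|z|\ge\lambda_j^\alpha,\ |\arg z|\le\tfrac12,
\]
where
\[
zW_j^*(z):=\tfrac12y_{0,j}^2-\tfrac12U_j(T,z)^2+\int_0^Tf_jU_j\,dt+P_j(-1/z)\big(P_j(1/z)-y_{0,j}\big).
\]
The function $W_j^*$ is holomorphic and bounded by $Cg_j^2$ in all of $\{|z|\ge\lambda_j^\alpha\}$. Now apply (i) to $W_j^*(\lambda_j^s)$ with $r=1/\alpha$, and to $(W_j-W_j^*)(\lambda_j^s)$ with $r=2\ln\lambda_j$ and $\kappa=\ve/2$.
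\end{proof}

Next we select modes for which one can divide by $V_j$. The choice of the rays is an elementary form of the classical minimum modulus estimates for polynomials.

\begin{lemma}\label{L:modes}
Let $0<\alpha<\beta$. There is a constant $C$ such that, for all large $n$, there is a set $B_n\subset\N$ with $\sum_{j\in B_n}g_j^2\ge\frac12e^{-2\omega_n}$ and the following property. For each $j\in B_n$ we have $\Lambda_n\le\lambda_j\le e^{2\omega_n}$, and there is $\vartheta=\vartheta_{n,j}\in[\frac{2\pi}3,\frac{5\pi}6]$ such that
\[
|V_j(\mu)|\ge g_j\,e^{-C\omega_n^2}>0\qquad\text{on }\ \Gamma_{n,j}:=\{\mu:\ \arg\mu=\pm\vartheta,\ \lambda_j^\alpha\le|\mu|\le\lambda_j^\beta\}.
\]
\end{lemma}

\begin{proof}
Let $B_n:=\{j:\ \lambda_j\ge\Lambda_n,\ b_j>e^{-2\omega_n}\lambda_jg_j\}$. We have $\rho_b(\Lambda_n)^2\ge e^{-2\omega_n}$, and the indices outside $B_n$ contribute at most $e^{-4\omega_n}\|g\|_{\ell^2}^2$ to this sum. Since $b_j\le g_j$, the bounds on $\sum_{B_n}g_j^2$ and on $\lambda_j$ follow for large $n$, and $g_j>0$ on $B_n$.

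Fix $j\in B_n$ and $k$ with $b_j=e^{-k^2}|v_{j,k}|$. By \eqref{gj}, $e^{-2\omega_n}\le e^{-k^2}k!^p$, so $k\le\omega_n$ if $n$ is large. We use \eqref{expV} with $N:=\lceil2\omega_n\rceil$. Then $k\le N/2$ and $|v_{j,k}|\ge e^{-N}g_j$.

Write $P_j(w)=c\prod_i(w-\zeta_i)$, with at most $N$ factors. A closed arc of length $\pi/6$ cannot be covered by $N$ open arcs of length $\pi/(6N)$. Hence there is $\vartheta\in[\frac{2\pi}3,\frac{5\pi}6]$ such that the ray $\{-1/\mu:\arg\mu=\vartheta\}$ makes an angle of at least $\pi/(12N)$ with each nonzero $\zeta_i$. On this ray,
\[
|w-\zeta_i|\ge\sin\Big(\frac\pi{24N}\Big)(|w|+|\zeta_i|)\ge\frac{|w|+|\zeta_i|}{12N}.
\]
Expanding the product shows that $|c|\prod_i(|w|+|\zeta_i|)\ge|v_{j,k}||w|^k$.

Now let $\arg\mu=\vartheta$ and $|\mu|\ge\Lambda_n^\alpha$. By \eqref{small}, $N\le|\mu|^{o(1)}$ as $n\to\infty$, uniformly in $j$ and $\mu$. So, for large $n$,
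\[
|P_j(-1/\mu)|\ge g_j\,(12eN)^{-N}|\mu|^{-N/2}\ge2g_j\,|\mu|^{-2N/3}.
\]
Also $|\mu|\ge2N^p$, whence $|U_j(T,\mu)|\le g_j$. Since $\Re\mu\le-|\mu|/2$, formula \eqref{expV} gives
\[
|V_j(\mu)-P_j(-1/\mu)|\le g_j\big(e^{-T|\mu|/2}+TN^{pN}|\mu|^{-N}\big)\le g_j\,|\mu|^{-2N/3}.
\]
Thus $|V_j(\mu)|\ge g_j|\mu|^{-2N/3}$. The same holds on the conjugate ray, because the data are real. Finally, $|\mu|\le e^{2\beta\omega_n}$ on $\Gamma_{n,j}$.
\end{proof}

We come to the realization lemma.

\begin{lemma}\label{L:real}
Let $I\subset(0,+\infty)$ be a compact interval and let $F\in X(I)$. Then there is $q\in L^2(Q)$ such that
\[
(y(s),q)_Q=F(s)\quad\text{for }s\in I,\qquad|(y(s),q)_Q|\le\tfrac12\quad\text{for }s\in\R\setminus I .
\]
\end{lemma}

\begin{proof}
Choose $0<\alpha\le1$ and $\beta$ such that $I$ lies in the interior of $I_1:=[3\alpha,\beta-2\alpha]$. In Steps 1--3 we prove an approximate statement: for every $\eta>0$ there is $C_\eta$ such that, for each $G\in X(I_1)$, some $q\in L^2(Q)$ and its error $\ce(s):=G(s)-(y(s),q)_Q$ satisfy
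\begin{equation}\label{approx}
\|q\|_Q\le C_\eta\,|G|_{I_1},\qquad\sup_\R|\ce|+|\ce|_{I_1}\le\eta\,|G|_{I_1}.
\end{equation}
We may assume that $|G|_{I_1}=1$. Let $n_0$ be a large integer. The constants $C$ below do not depend on $G$, $n_0$, $n$ or $j$.

\smallskip\noindent
\emph{Step 1: decomposition of $G$.}
Let $\xi_k:=ekm_k/200$. Then $\xi_k\le k^2$, and $\xi_{k+1}\le4\xi_k$ for $k\ge1$. For $|\xi|\ge\xi_k$, the Fourier transform satisfies $|\widehat G(\xi)|\le CM_k|\xi|^{-k}\le Ce^{-k}$. Let $H_k$ be the inverse Fourier transform of the restriction of $\widehat G$ to $\{\xi_k\le|\xi|<\xi_{k+1}\}$. It is entire and real on $\R$, and
\begin{equation}\label{Hk}
|H_k(s)|+|H_k'(s)|\le C(1+k)^4\exp\Big(-k+\frac{32e}{200}\,k\Big)\le Ce^{-k/2}\qquad\text{for }|\Im s|\le\frac8{m_k}.
\end{equation}
Hence $G=\sum_{n\ge n_0}G_n$ on $\R$, where
\[
G_{n_0}:=\sum_{0\le k\le w_{n_0+1}}H_k,\qquad G_n:=\sum_{w_n<k\le w_{n+1}}H_k\quad(n>n_0).
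\]
Let $A_n$ be the supremum of $|G_n|$ on the strip $\{|\Im s|\le2^{2-n}\}$. Let $\delta_n\le A_n$ be its supremum on the part of that strip where $\Re s\notin(\alpha,\beta)$. By \eqref{Hk}, $G_{n_0}$ and $G_{n_0}'$ are bounded by $C$ on their strip, and
\begin{equation}\label{An}
A_n\le C\exp(-\omega_n^3/2)\qquad(n>n_0).
\end{equation}
Since $G=0$ on $\R\setminus(\alpha,\beta)$, we have $\delta_{n_0}\le\sum_{n>n_0}A_n+C2^{-n_0}$. Therefore
\begin{equation}\label{sums}
\sum_{n\ge n_0}A_n\le C,\qquad\sum_{n\ge n_0}\delta_n\le C\,2^{-n_0}.
\end{equation}

\smallskip\noindent
\emph{Step 2: approximation of $G_n$ by one mode.}
Fix $n\ge n_0$ and $j\in B_n$, and write $\lambda:=\lambda_j$. Orient $\Gamma:=\Gamma_{n,j}$ as part of the positively oriented boundary of the sector $\{\lambda^\alpha<|\mu|<\lambda^\beta,\ |\arg\mu|<\vartheta_{n,j}\}$. Since $\ln\lambda\ge2^n$, the function
\[
\widetilde G(\mu):=G_n(\log\mu/\ln\lambda),\qquad|\arg\mu|<\pi,
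\]
is holomorphic and bounded by $A_n$. It is bounded by $\delta_n$ where $|\mu|\notin(\lambda^\alpha,\lambda^\beta)$. Define
\[
h_{n,j}(t):=-\frac1{2\pi i}\int_\Gamma\frac{\widetilde G(\mu)}{V_j(\mu)}\,e^{t\mu}\,d\mu\qquad(0\le t\le T).
\]
This function is real by symmetry, and Lemma \ref{L:modes} gives
\begin{equation}\label{hj}
|h_{n,j}|\le A_n\,g_j^{-1}\,e^{C\omega_n^2}.
\end{equation}
Integrating $\partial_t(e^{t\mu}Y_j)=e^{t\mu}\big((\mu-z)Y_j+f_j\big)$, we obtain
\[
\int_0^Te^{t\mu}Y_j(t,z)\,dt=\frac{e^{T\mu}Y_j(T,z)-V_j(\mu)}{\mu-z}.
\]
Hence, for $|\arg z|\le\frac12$,
\begin{equation}\label{split}
\widetilde G(z)-\int_0^Th_{n,j}(t)\,Y_j(t,z)\,dt=E_1(z)+E_2(z),
\end{equation}
where
\[
E_1(z):=\widetilde G(z)-\frac1{2\pi i}\int_\Gamma\frac{\widetilde G(\mu)}{\mu-z}\,d\mu,\qquad
E_2(z):=\frac{Y_j(T,z)}{2\pi i}\int_\Gamma\frac{\widetilde G(\mu)\,e^{T\mu}}{V_j(\mu)(\mu-z)}\,d\mu .
\]

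For such $z$ and $\arg\mu=\pm\vartheta_{n,j}$, the angle between $z$ and $\mu$ exceeds $\pi/2$, so $|\mu-z|\ge|\mu|$. Also $|Y_j(T,z)|\le g_j$. By Lemma \ref{L:modes} and \eqref{small}, for $n_0$ large,
\begin{equation}\label{E2}
|E_2(z)|\le CA_n\exp\big(C\omega_n^2-T\lambda^\alpha/2\big)\le A_n\exp(-T\lambda^\alpha/4).
\end{equation}

Inside the sector, Cauchy's formula shows that $E_1$ is the Cauchy integral of $\widetilde G$ over the two circular arcs of the boundary. So $E_1$ extends holomorphically to the whole annulus $\{\lambda^\alpha<|z|<\lambda^\beta\}$. If $2\lambda^\alpha\le|z|\le\lambda^\beta/2$, then $|\mu-z|\ge|\mu|/2$ on the arcs, and thus $|E_1(z)|\le4\delta_n$. For $n_0$ large we have $\lambda^\alpha\ge2$, so this bound applies to $z=\lambda^s$ for all $s\in I_1^\alpha$.

We also have $|E_1(z)|\le6\delta_n$ for every $z>0$. To see this, choose $r_1\in\{\lambda^\alpha/4,\lambda^\alpha\}$ and $r_2\in\{\lambda^\beta,4\lambda^\beta\}$ with $z/r_1,\,z/r_2\notin(\frac12,2)$. Prolong $\Gamma$ to these radii and close it by two arcs. The prolongations contribute at most $\frac{4\ln4}{2\pi}\delta_n\le\delta_n$ to the Cauchy integral, and each arc at most $2\delta_n$. The integral over the closed contour is $\widetilde G(z)$ if $z$ is enclosed. Otherwise it is zero, and then $|\widetilde G(z)|\le\delta_n$.

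Put $\ce_{n,j}(s):=(E_1+E_2)(\lambda^s)$. We apply Lemma \ref{L:class}(i) to $E_1(\lambda^s)$ with $r=1/\alpha$, and, using \eqref{E2}, to $E_2(\lambda^s)$ with $r=2\ln\lambda$ and $\kappa=\alpha/4$. Since $\lambda\ge\Lambda_{n_0}$, this yields
\begin{equation}\label{Enj}
\sup_\R|\ce_{n,j}|+|\ce_{n,j}|_{I_1}\le C\delta_n+CA_n\exp\big(\lambda^{\alpha/2}-T\lambda^\alpha/4\big)\le C\delta_n+CA_n2^{-n_0}.
\end{equation}

\smallskip\noindent
\emph{Step 3: averaging over the modes.}
Let
\[
\pi_{n,j}:=\frac{g_j^2}{\sum_{i\in B_n}g_i^2},\qquad q_n:=\sum_{j\in B_n}\pi_{n,j}\,h_{n,j}\,e_j .
\]
By \eqref{hj} and Lemma \ref{L:modes},
\[
\|q_n\|_Q^2\le\frac{TA_n^2\,e^{2C\omega_n^2}}{\sum_{i\in B_n}g_i^2}\le2TA_n^2\,e^{2C\omega_n^2+2\omega_n}.
\]
In view of \eqref{An}, the series $q:=\sum_{n\ge n_0}q_n$ converges in $L^2(Q)$, and $\|q\|_Q\le C(n_0)$. Since $\sum_j\pi_{n,j}=1$, identity \eqref{split} gives $\ce=\sum_n\sum_{j\in B_n}\pi_{n,j}\ce_{n,j}$. By \eqref{Enj} and \eqref{sums}, $\sup_\R|\ce|+|\ce|_{I_1}\le C2^{-n_0}$. Taking $n_0$ large, we obtain \eqref{approx}.

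\smallskip\noindent
\emph{Step 4: removal of the error.}
We iterate, as in the proof of the open mapping theorem. By Lemma \ref{L:class}(ii), there is $\chi\in X(I_1)$ with $0\le\chi\le1$ and $\chi=1$ on $I$. Choose $\eta$ with $\eta|\chi|_{I_1}\le\frac12$ and $\eta|F|_{I_1}\le\frac14$. Put $F_0:=F$. Given $F_i\in X(I_1)$, let $q^i$ and $\ce_i$ be furnished by \eqref{approx} for $G=F_i$, and put $F_{i+1}:=\chi\ce_i$. Then $|F_i|_{I_1}\le2^{-i}|F|_{I_1}$, so $q:=\sum_iq^i$ converges in $L^2(Q)$. Summing the identities $F_i-F_{i+1}=(y,q^i)_Q+(1-\chi)\ce_i$, we arrive at
\[
F=(y,q)_Q+(1-\chi)\sum_i\ce_i\qquad\text{on }\R .
\]
The last term vanishes on $I$ and is bounded by $2\eta|F|_{I_1}\le\frac12$. Since $F=0$ outside $I$, the lemma is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Theorem \ref{T:gevrey}, $\cj$ is continuous, and it tends to $+\infty$ at both ends of $(0,L)$. Hence $\cm(y_Q)$ is nonempty and compact; this is the argument used in \cite{AOS} for the stationary problem. Part (ii) now follows from Theorem \ref{T:opt}(ii).

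Let $K\subset(0,L)$ be nonempty and compact, and let $I\subset(0,L)$ be a compact interval containing $K$ in its interior. Put
\[
\Phi(s):=1+\vp(s)+\tfrac12\|y(s)\|_Q^2\ge1 .
\]
Then $\cj(s)$ differs from $\Phi(s)-(y(s),y_Q)_Q$ by a constant.

To prove (iii), take $\chi$ from Lemma \ref{L:class}(ii). By parts (i) and (iii) of that lemma, $|\Phi|_I<+\infty$, so $F:=\chi\Phi\in X(I)$. Let $y_Q$ be the function $q$ of Lemma \ref{L:real}. Then $\Phi-(y,y_Q)_Q$ equals $(1-\chi)\Phi$ on $I$, and it is at least $\frac12$ on $(0,L)\setminus I$. It is therefore nonnegative and vanishes exactly on $K$. Thus $\cm(y_Q)=K$.

It remains to realize a finite set $K$ under the general assumptions of (i). Fix $j$ with $a_j>0$ and $\lambda_j\notin\{0,1\}$. Let $\mathcal Y$ be the Banach space of continuous functions on $[0,+\infty]$ whose restriction to $I$ is of class $C^2$. The function $\sigma(s):=\exp(-\lambda_j^s)$ maps $[0,+\infty]$ homeomorphically onto a compact interval, and $\sigma'\ne0$ on $(0,+\infty)$. The mapping $t\mapsto\sigma^t\in\mathcal Y$ is real analytic on $(0,+\infty)$ and bounded on $(0,T]$. Let $\mathcal W\subset\mathcal Y$ be the space of the functions
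\[
c+(y(\cdot),he_j)_Q=c+\int_0^Th(t)\Big(y_{0,j}\,\sigma^t+\int_0^tf_j(\tau)\,\sigma^{t-\tau}\,d\tau\Big)dt,\qquad c\in\R,\ h\in L^2(0,T).
\]

We claim that the closure of $\mathcal W$ contains $C_c^2(0,+\infty)$. Let $\nu\in\mathcal Y^*$ annihilate $\mathcal W$, and put $u(t):=\nu(\sigma^t)$. Then $y_{0,j}u+f_j*u=0$ a.e.\ in $(0,T)$. Integration gives $\zeta*u=0$ in $(0,T)$, where $\zeta(t):=y_{0,j}+\int_0^tf_j$ is continuous and not identically zero. By Titchmarsh's convolution theorem \cite{Ti}, $\zeta$ and $u$ vanish a.e.\ on intervals $(0,t_1)$ and $(0,t_2)$ with $t_1+t_2\ge T$. Thus $t_2>0$, and $u\equiv0$ on $(0,+\infty)$ by analyticity. So $\nu$ annihilates all polynomials in $\sigma$. Every element of $C_c^2(0,+\infty)$ is a $C^2$ function of $\sigma$, and hence a limit of such polynomials in $\mathcal Y$. The Hahn--Banach theorem gives the claim.

Choose a smooth $\chi$ with support in $I$, such that $\chi=1$ on $K$ and $1-\chi\ge c\operatorname{dist}(\cdot,K)^2$ on $I$ for some $c>0$. Put $F:=\chi\Phi$. The linear map that assigns to an element of $\mathcal W$ its values and first derivatives on $K$ has dense range in $\R^{2|K|}$, so it is onto. We can therefore correct the approximations of $F$ and find $G=c'+(y,y_Q)_Q\in\mathcal W$ with $\|G-F\|_{\mathcal Y}\le\eta$, and with $G=F$ and $G'=F'$ on $K$, where $\eta>0$ is arbitrary. Then $|G-F|\le\eta\operatorname{dist}(\cdot,K)^2$ on $I$. For small $\eta$, the function $\Phi-G$ vanishes on $K$ and is positive elsewhere in $(0,L)$. Thus $\cm(y_Q)=K$.
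\end{proof}

\begin{remark}
The existence theorem of \cite{SV} assumes that $\sup_{0<s<L}\|\cl^sy_0\|_{L^2(\Omega)}<+\infty$ and $\lambda_j\nearrow+\infty$. Part (i) uses neither assumption.
\end{remark}

\begin{remark}
The target constructed in (iii) is smooth: $\partial_t^i\cl^ly_Q\in L^2(Q)$ for all integers $i,l\ge0$. Indeed, each application of $\partial_t$ or $\cl$ multiplies the bound for $q_n$ by at most $e^{C\omega_n}$, and \eqref{An} absorbs this factor.
\end{remark}

\begin{remark}
In case (iii), the derivatives \eqref{Jk} at a point cannot decide local optimality, so Theorem \ref{T:opt} is sharp under \eqref{G}. Let $K$ be an interval with an interior point $\bs$, and let $u\in X(K)$ be nonnegative with $\min\operatorname{supp}u=\bs$. Apply Lemma \ref{L:real} to $\chi\Phi$ and to $\chi\Phi+u$. For both targets, all derivatives of $\cj$ vanish at $\bs$. For the first, $\bs$ is a global minimizer. For the second, it is not even a local one.
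\end{remark}

Without \eqref{G}, we have proved only the sufficient condition for finiteness that $a$ satisfies \eqref{LL}. Our last example shows that the dichotomy itself is false in that generality, even for the forcings admitted in \cite{SV}.

\begin{example}\label{E:rough}
Let $\lambda_j=j^2$ for $j\ge1$, let $T=1$ and $L>1$, and let $\vp$ be real analytic. Take $y_0=0$ and $f_j:=j^{-1}\mathbf 1_{(1-j^{-2},\,1)}$, so that $\sum_j\sup_t|f_j|^2<+\infty$. Let $\widetilde y$ be the state for zero initial datum and the stationary forcing $\widetilde f_j:=j^{-4}$. These auxiliary data satisfy \eqref{G} and violate \eqref{LL}. Define a linear isometry $\mathcal T$ of $L^2(Q)$ into itself by
\[
(\mathcal Tq)_j(t):=j\,q_j\big(1-j^2(1-t)\big)\quad\text{for }t>1-j^{-2},\qquad(\mathcal Tq)_j(t):=0\quad\text{otherwise}.
\]
Formula \eqref{series} shows that $y(s)=\mathcal T\widetilde y(s-1)$.

We apply Lemmas \ref{L:class} and \ref{L:real} to $\widetilde y$ and take $y_Q=\mathcal Tq$. Since the bound in Lemma \ref{L:real} holds on the whole real line, the proof of (iii) shows that every nonempty compact subset of $(1,L)$ is a set $\cm(y_Q)$. On the other hand, $|\lambda_j^{s-1}|\le1$ for $\Re s<1$. By \eqref{Ybound}, $\cj$ is then real analytic on $(0,1)$ for every target, and it is not constant there. Hence no set $\cm(y_Q)$ has an accumulation point in $(0,1)$.
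\end{example}

\end{document}
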